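\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\calclayout
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\Corr{\operatorname{Corr}}
\def\TC{\mathsf{TC}^0}
\def\NC{\mathsf{NC}^1}
\newcommand{\mc}[1]{\mathcal{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Depth lower bounds for hierarchical functions and percolation]{Noise Sensitivity and Depth Lower Bounds for Hierarchical Functions and Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that hierarchical Boolean functions are $\NC$-complete on random inputs. This holds for every tree of non-affine gates of bounded fan-in whose intermediate values have probabilities bounded away from $0$ and $1$. The reduction uses noise sensitivity to hide an arbitrary formula inside a typical input.

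We also prove that deciding the crossing event of critical site percolation on the triangular lattice is $\NC$-hard on random configurations.

The reductions have the optimal exponent. Unless $\TC=\NC$, threshold or ReLU networks of polynomial size and constant depth cannot improve on the advantage of a single neuron by a polynomial factor, either for crossings or for hierarchical functions whose gates are correlated with each of their inputs. For crossings of an $n\times n$ square this advantage is $n^{-1/4+o(1)}$. We also obtain unconditional lower bounds for circuits with modular gates and for networks with one hidden layer.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether hierarchical structure forces depth on typical inputs. Several results point in this direction, each for a specially designed target or a restricted kind of network:
\begin{itemize}
\item Telgarsky~\cite{Tel} separates depths using a rapidly oscillating function of a real variable.
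\item H\aa stad, Rossman, Servedio and Tan~\cite{HRST} use random projections to prove an average-case depth hierarchy for circuits of AND, OR and NOT gates.
\item Moitra, Mossel and Sandon~\cite{MMS} build a broadcast process with $16$ labels from a non-solvable group, and show that guessing its root is $\NC$-complete.
\item Ren, Wang and Lee~\cite{RWL} separate logarithmic from constant depth for networks with regular activations and controlled spectral norms.
\end{itemize}

Our starting point is the work of Li and Mossel~\cite{LM}, whose result needs no special design: every tree of non-linear functions on independent inputs has noise stability exponentially small in its depth. They deduce statistical query and gradient descent lower bounds, and treat percolation crossings as a second hierarchical example. Noise sensitivity alone cannot give depth lower bounds, because parity is computed by a threshold network of depth two. Benjamini, Kalai and Schramm~\cite[\S7.2]{BKS} and Kalai~\cite{Kal} nevertheless suggested that it should obstruct shallow threshold circuits for functions such as recursive majority and crossing events.

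We show that for both of the families in~\cite{LM}, noise sensitivity gives a reduction from the worst case of $\NC$ to the average case. Here $\NC$ is the class of functions with formulas of logarithmic depth, and $\TC\subseteq\NC$ is the class with threshold circuits of constant depth and polynomial size. Both are non-uniform, and they are widely believed to differ. The classical average-case hard problems for $\NC$ are randomized by a group structure~\cite{Bar,Kil}, as is the example of~\cite{MMS}. Our functions need have no symmetry, and their inputs are independent bits.

\subsection{Our Results}
\subsubsection{Hiding a formula in a random input}
Let $\mc F_0$ consist of the constants and the literals, and let $\mc F_{j+1}$ consist of all $\varphi\wedge\psi$ and $\neg(\varphi\wedge\psi)$ with $\varphi,\psi\in\mc F_j$. Thus $\mc F_j$ is the class of formulas of depth at most $j$. A \emph{projection} is a map $\Pi:\{0,1\}^m\to\{0,1\}^N$ in which every output bit is a constant or a literal.

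\begin{definition}\label{def:defect}
Let $f:\{0,1\}^N\to\{0,1\}$ be non-constant under a product measure $\mu$, and write $\mu_b=\mu(\,\cdot\mid f=b)$. The \emph{defect} $\delta_j(f)$ is the least $\delta\in[0,1]$ for which there are probability measures $\nu_0,\nu_1$ such that
\begin{enumerate}
\item $(1-\delta)\nu_b\le\mu_b$ for $b=0,1$;
\item for every $\varphi\in\mc F_j$ there is a random projection $\Pi$ such that $\Pi(z)$ has law $\nu_{\varphi(z)}$ for every $z$.
\end{enumerate}
\end{definition}

When the defect is small, rewiring turns any input $z$ of any formula $\varphi\in\mc F_j$ into a nearly typical input on which $f$ takes the value $\varphi(z)$.

Write $S_p(f)=\Corr(f(X),f(Y))$, where $X\sim\mu$ and $Y$ is obtained by resampling each coordinate independently with probability $p$. Write $\sigma(f)$ for the largest correlation of $f$ with a linear function. Our main lemma says that a noise sensitive outer function reduces the defect.

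\begin{lemma}\label{lem:main}
Let $f=g(f_1,\dots,f_m)$ be non-constant, where the $f_i$ depend on disjoint sets of coordinates and $\delta_j(f_i)\le1-p$ for all $i$. Give the inputs of $g$ the law of $(f_1,\dots,f_m)$. Then
\[
\delta_j(f)\le\sqrt{\frac{S_p(g)}{4\Var(f)}}.
\]
\end{lemma}

\subsubsection{Hierarchical functions}
Consider a rooted tree whose $N$ leaves are at depth $d$ and carry independent bits. Each internal vertex $v$ applies a Boolean gate $g_v$ to its children, and $g_v$ depends on all of them. Let $f_v$ be the value at $v$. The function $f$ at the root is \emph{$(k,\beta)$-hierarchical} if
\begin{enumerate}
\item every gate has at most $k$ inputs and is not affine over $\mathbb F_2$;
\item $\beta\le\P(f_v=1)\le1-\beta$ at every vertex $v$, where $\beta>0$.
\end{enumerate}
The gates may all be different, and $2^d\le N\le k^d$. We call $f$ \emph{correlated} if, in addition, $|\Corr(f_v,f_w)|\ge\beta$ whenever $w$ is a child of $v$. For monotone gates this is automatic after decreasing $\beta$.

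\begin{theorem}\label{thm:tree}
There are $C<\infty$ and $\theta<1$, depending only on $k$ and $\beta$, such that every $(k,\beta)$-hierarchical function of depth $d$ satisfies
\[
\delta_j(f)\le C^{j+1}\theta^d\qquad\text{for all }j\ge0.
\]
If $f$ is correlated, then also $\delta_j(f)\le C^{j+1}\sigma(f)$ for all $j\ge0$.
\end{theorem}

\begin{example}
Recursive majority of three on uniform bits is correlated and $(3,\frac12)$-hierarchical, with $\sigma(f)=(\sqrt3/2)^d=N^{-0.1309\ldots}$. A tree of XOR gates fails only condition (1), and a tree of AND gates fails only condition (2). Both are in $\TC$.
\end{example}

\subsubsection{Percolation}
Crossing events have no exact tree structure, but they satisfy a bound of the same form.

\begin{theorem}\label{thm:perc}
Let $f_n$ be the indicator of a left-to-right open crossing of the square $[0,n]^2$ in critical site percolation on the triangular lattice. There is an absolute constant $C$ such that, uniformly in $j\ge0$,
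\[
\delta_j(f_n)\le C^{j}\,n^{-1/4+o(1)}.
\]
\end{theorem}

It is known that $\sigma(f_n)=n^{-1/4+o(1)}$; see Section~\ref{sec:facts}.

\subsection{Applications}
The \emph{advantage} of a Boolean function $A$ in predicting $f$ is $|\mu_1(A=1)-\mu_0(A=1)|$. It bounds the amount by which the accuracy of $A$ exceeds that of the best constant.

\begin{theorem}\label{thm:tc}
Let $f$ range either over a sequence of correlated $(k,\beta)$-hierarchical functions, one of each depth, or over the crossing functions $f_n$. Let $N$ be the number of inputs.
\begin{enumerate}
\item A single threshold gate has advantage $\Omega(\sigma(f)/\sqrt{\log N})$.
\item If, for some $\gamma>0$, threshold circuits of constant depth and polynomial size have advantage at least $N^\gamma\sigma(f)$ for all large $N$ in the sequence, then $\TC=\NC$.
\end{enumerate}
For hierarchical functions that are not correlated, {\rm(2)} holds with $N^{-c}$ in place of $N^\gamma\sigma(f)$, for some $c=c(k,\beta)>0$.
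\end{theorem}

Part (2) applies to constant-depth, polynomial-size ReLU classifiers with arbitrary real weights~\cite{Maa} and to constant-depth transformers of logarithmic precision~\cite{MS}, since both can be simulated in $\TC$.

\begin{remark}
Hierarchical functions lie in $\NC$, so if $\TC=\NC$ they are computed exactly in constant depth. Hence the statement that $\TC$ cannot predict recursive majority with $51\%$ accuracy is \emph{equivalent} to $\TC\ne\NC$.
\end{remark}

\begin{remark}
Correlated hierarchical functions are easy to learn one layer at a time when the tree is known. The conditional mean of $f$ given the children of $v$ takes one value on each level set of $g_v$, and the two values differ by $N^{-O(1)}$. Polynomially many examples therefore identify each gate up to negation, from the bottom up. For recursive majority the tree can be learned too~\cite{GKS}. So the obstacle in Theorem~\ref{thm:tc} is depth alone.
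\end{remark}

Our reductions are unconditional, so they also transfer known lower bounds.

\begin{corollary}\label{cor:uncond}
Let $f$ be $(k,\beta)$-hierarchical or a crossing function. There is $c>0$, depending only on $k$ and $\beta$, such that the following hold for large $N$.
\begin{enumerate}
\item For a fixed prime $q$ and fixed $D$, depth-$D$ circuits of AND, OR, NOT and $\mathrm{MOD}_q$ gates with advantage at least $0.01$ have size at least $\exp(N^{c/D})$.
\item If $G=\sum_i a_iT_i$, where the $T_i$ are threshold gates and $\sum_i|a_i|\le\exp(N^c)$, then $\E[(f-G)^2]\ge\Var(f)-N^{-c}$.
\end{enumerate}
\end{corollary}

\subsection{Section Overview}
Both main proofs alternate two steps. A gadget adds one level to the hidden formula but raises the defect close to $1$. Noise sensitivity then lowers the defect again, using a bounded number of scales. Section~\ref{sec:tree} does this for trees. Section~\ref{sec:perc} does it for percolation, where a separate argument is needed to bring the defect near $0$. Section~\ref{sec:app} proves the applications.

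\section{Hierarchical functions}\label{sec:tree}

\subsection{Preliminary setup}
A pair $(\nu_0,\nu_1)$ of finite measures of equal mass on a cube is a \emph{$j$-switch} if, for each $\varphi\in\mc F_j$, there is a measure on projections whose image under $\Pi\mapsto\Pi(z)$ is $\nu_{\varphi(z)}$ for every $z$.

For each $\varphi$ the admissible pairs form a polyhedral cone, so the $j$-switches form a closed convex cone. Appending fixed coordinates to a switch gives a switch. Every pair of equal mass is a $0$-switch: draw $x^0$ and $x^1$ from the normalized measures and output $x^{\varphi(z)}$. By definition, $1-\delta_j(f)$ is the largest mass of a $j$-switch with $\nu_b\le\mu_b$ for both $b$.

\begin{lemma}\label{lem:compose}
Let $(\nu^i_0,\nu^i_1)$, $i\in[m]$, be $j$-switches on disjoint blocks of coordinates. Let $(\alpha_0,\alpha_1)$ be an $\ell$-switch on $\{0,1\}^m$, where $\ell\in\{0,1\}$. Then the measures
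\[
\nu_b=\sum_y\alpha_b(y)\bigotimes_{i}\nu^i_{y_i},\qquad b=0,1,
\]
form a $(j+\ell)$-switch.
\end{lemma}
\begin{proof}
Normalize all masses to $1$. Write $\varphi\in\mc F_{j+\ell}$ as $\psi(\varphi_1,\varphi_2)$ with $\psi\in\mc F_\ell$ and $\varphi_1,\varphi_2\in\mc F_j$. Draw a projection for $\psi$ from the switch $\alpha$, and evaluate it at $(\varphi_1(z),\varphi_2(z))$. Its $i$th output bit, as a function of $z$, belongs to $\mc F_j$. Independently for each $i$, draw a projection for that function from the $i$th switch, and concatenate the results.
\end{proof}

The next gadget is the versatile function of G\"o\"os and Pitassi~\cite{GP}, written as a read-once formula. It is a private protocol for AND in the sense of~\cite{FKN}. Put
\[
\mathrm T(y,y')=\bigvee_{t\in\Z/4\Z}(y_t\wedge y'_t).
\]

\begin{lemma}\label{lem:gadget}
There is a $1$-switch $(\alpha_0,\alpha_1)$ of mass $1$ on $\{0,1\}^8$ with $\alpha_b$ supported on $\{\mathrm T=b\}$.
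\end{lemma}
\begin{proof}
Work modulo $4$. Let $(u,v)$ be uniform subject to $u+v\in\{2b,2b+1\}$. Put $y_t=1_{\{u=t\}}$ and $y'_t=1_{\{t+v\in\{2,3\}\}}$, and let $\alpha_b$ be the law of $(y,y')$. Then $\mathrm T(y,y')=b$.

It suffices to treat $\varphi=z_1z_2\oplus e$ with $e\in\{0,1\}$. Choose $\tau\in\Z/4\Z$ and $s\in\{\pm1\}$ independently and uniformly, and set
\[
u=\tau+sz_1,\qquad v=-\tau+sz_2+\tfrac{1-s}2+2e.
\]
Then $u$ is uniform and independent of $s$, while $u+v-2e$ is $z_1+z_2$ or $1-z_1-z_2$ according to $s$. So $(u,v)$ is uniform subject to $u+v\in\{2\varphi(z),2\varphi(z)+1\}$. Given $\tau$ and $s$, the vector $y$ depends only on $z_1$ and $y'$ only on $z_2$.
\end{proof}

\subsection{Main lemma}
We prove a more general statement, which we will also use for percolation.

\begin{lemma}\label{lem:hidden}
Suppose that $X\sim\mu$ can be generated as follows. A finite-valued random variable $W$ specifies some disjoint blocks of coordinates, a $j$-switch $(\nu_0^i,\nu_1^i)$ of mass $1$ on each block, and the values of $X$ outside the blocks. Next a bit $Y_i$ is drawn for each block. Given $(W,Y)$, the blocks are independent with laws $\nu^i_{Y_i}$. If $f(X)$ is determined by $(W,Y)$, then
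\[
\delta_j(f)\le\frac{\sqrt{\Var(\E[f\mid W])}}{2\Var(f)}.
\]
\end{lemma}
\begin{proof}
Let $Q_b$ be the law of $W$ given $f=b$. Since $f$ is determined by $(W,Y)$, the law of $X$ given $W=w$ and $f=b$ is
\[
\mu_{b,w}=\sum_y\P(Y=y\mid W=w,f=b)\bigotimes_i\nu^i_{y_i}.
\]
If $Q_0(w)Q_1(w)>0$, then $(\mu_{0,w},\mu_{1,w})$ is a $j$-switch by Lemma~\ref{lem:compose} with $\ell=0$. Hence the measures $\sum_w\min(Q_0(w),Q_1(w))\,\mu_{b,w}\le\mu_b$ form a $j$-switch. Put $h=\E[f\mid W]$. By Bayes' rule, the mass of this switch is
\[
1-\frac12\sum_w|Q_1(w)-Q_0(w)|=1-\frac{\E|h-\E h|}{2\Var(f)}.
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Write the law of block $i$ given $f_i=b$ as $p\nu_b^i+(1-p)\rho_b^i$, where $(\nu_0^i,\nu_1^i)$ is a $j$-switch of mass $1$ and $\rho^i_b$ is a probability measure. Draw $Y$ with the law of $(f_1,\dots,f_m)$, and an independent set $I\subseteq[m]$ containing each index independently with probability $p$. Draw block $i$ from $\nu^i_{Y_i}$ if $i\in I$, and from $\rho^i_{Y_i}$ otherwise. Let $W$ consist of $I$ and the blocks outside $I$. Then $f=g(Y)$ and $\E[f\mid W]=\E[g(Y)\mid I,Y_{I^c}]$, whose variance is $S_p(g)\Var(f)$. Apply Lemma~\ref{lem:hidden}.
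\end{proof}

\subsection{Trees of non-affine gates}
In this subsection constants depend only on $k$ and $\beta$, unless indicated. A Boolean function is affine over $\mathbb F_2$ exactly when it has an even number of ones on every two-dimensional face of the cube. So each gate $g$ has an \emph{odd face}. On this face the alternating sum of $g$ is odd, while that of a real affine function $\lambda$ is zero. Thus $|g-\lambda|\ge1/4$ at some point, and
\[
\E[(g-\lambda)^2]\ge\beta^k/16\ge\varepsilon\Var(g),\qquad\varepsilon=\beta^k/4.
\]
Li and Mossel~\cite[Theorem 1.4]{LM} show that if every gate of a depth-$\ell$ tree satisfies this inequality for all $\lambda$, then the function $G$ at its root satisfies
\begin{equation}\label{eq:LM}
S_p(G)\le C_{\varepsilon,p}(1-\varepsilon/2)^\ell\qquad(0<p\le1).
\end{equation}

Next we find the gadget inside the tree.

\begin{lemma}\label{lem:and}
There is a constant $h_0$ with the following property. Let $u$ have height at least $h_0$, and let $b\in\{0,1\}$. View $f_u$ as a function of the vertices $h_0$ levels below $u$. Then on some two-dimensional face it takes the value $b$ exactly once.
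\end{lemma}
\begin{proof}
Suppose not. Say that $(v,c)$ is \emph{reached} if the variables outside the subtree of $v$ can be fixed so that $f_u=b$ exactly when $f_v=c$. Gates depend on all their inputs, so every $v$ has a reached value. For the same reason, every $f_v$ can be restricted to either constant, or to a literal.

Let $v$ be at most $h_0-1$ levels below $u$. If $(v,c)$ is reached, then $g_v$ has no two-dimensional face on which it takes the value $c$ exactly once, since such a face would give one for $f_u$ and $b$. On an odd face some value is taken exactly once. So $v$ has a unique reached value, which we relabel as $1$.

Now let $v$ be at most $h_0-2$ levels below $u$. Then $g_v$ is increasing, since a decreasing edge in the direction of a child $w$ would make $(w,0)$ reached. A minimal true point of $g_v$ with at least two ones would give a face on which $g_v$ takes the value $1$ exactly once. Hence $g_v$ is the OR of its inputs, of which there are at least two.

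It follows that $\{f_u=b\}$ is a union of at least $2^{h_0-1}$ independent events, each of probability at least $\beta$. For large $h_0$ this contradicts $\P(f_u=b)\le1-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We first show that, for a constant $L$,
\begin{equation}\label{eq:ind}
\delta_j(f_v)\le\tfrac12\qquad\text{whenever $v$ has height at least }Lj.
\end{equation}
This holds for $j=0$ because $\delta_0=0$. Assume it for $j$.

Let $u$ have height at least $Lj+3h_0$. By Lemma~\ref{lem:and}, a vertex or its negation can be restricted to an AND of two literals $h_0$ levels down, and also to an OR. Doing this three times restricts $f_u$ to $\mathrm T$, applied to literals of eight distinct vertices $3h_0$ levels down. Lemma~\ref{lem:gadget} thus gives a $1$-switch $\alpha$ of mass $1$ on the values of all the descendants of $u$ at that level, with $\alpha_b$ supported on $\{f_u=b\}$.

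There are at most $K=k^{3h_0}$ such descendants $w$. By \eqref{eq:ind} and condition (2), each has a $j$-switch $\nu^w$ of mass $\beta/2$ in which $\nu^w_c$ has density at most $1_{\{f_w=c\}}$ with respect to the product measure. Lemma~\ref{lem:compose} gives a $(j+1)$-switch with densities at most $1_{\{f_u=b\}}$ and mass at least $p=(\beta/2)^K$. So $\delta_{j+1}(f_u)\le1-p$.

The constant $p$ does not depend on $j$. By Lemma~\ref{lem:main} and \eqref{eq:LM}, there is a constant $\ell_0$ such that every vertex of height at least $Lj+3h_0+\ell_0$ has $\delta_{j+1}\le\frac12$. This proves \eqref{eq:ind} with $L=3h_0+\ell_0$.

Suppose that $\ell=d-Lj\ge0$, and let $G$ express $f$ in terms of the vertices at depth $\ell$. Lemma~\ref{lem:main} gives
\begin{equation}\label{eq:top}
\delta_j(f)\le C\sqrt{S_{1/2}(G)}.
\end{equation}
Together with \eqref{eq:LM}, this is the first bound, with $\theta=\sqrt{1-\varepsilon/2}$.

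Now let $f$ be correlated. For $v$ of depth at most $\ell$, view $f_v$ as a function of the vertices at depth $\ell$, and put $s_v=S_{1/2}(f_v)$ and $a_v=\sigma(f_v)^2$. For a nonempty set $U$ of children of $v$, let $\omega_v(U)=\widehat g_v(U)^2/\Var(g_v)$, where the Fourier coefficients are taken under the law of the children. These weights sum to $1$, and $\omega_v(\{w\})\ge\beta^2$. By independence of the subtrees,
\[
s_v=\sum_{U\ne\emptyset}\omega_v(U)\prod_{w\in U}s_w,\qquad a_v=\sum_w\omega_v(\{w\})a_w.
\]
The terms with $|U|\ge2$ contribute at most $(\max_ws_w)^2$, so
\[
s_v\le\Bigl(1+\beta^{-2}\max_ws_w\Bigr)\sum_w\omega_v(\{w\})s_w.
\]
By \eqref{eq:LM}, the product of these prefactors over all levels is bounded. At depth $\ell$ we have $s_v\le a_v$, and therefore $S_{1/2}(G)\le C\sigma(G)^2$. The recursion for $a_v$, continued to the leaves, gives $\sigma(f)\ge\beta^{Lj}\sigma(G)$. Substituting in \eqref{eq:top} proves the second bound.

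If $Lj>d$, both bounds exceed $1$ for large $C$, since $\sigma(f)\ge\beta^d$ in the correlated case.
\end{proof}

\section{Percolation crossings}\label{sec:perc}

\subsection{Percolation estimates}\label{sec:facts}
In this section $c$ and $C$ denote positive absolute constants. We identify the lattice with $\Z^2$ using the basis $1,e^{i\pi/3}$, and put $\Lambda_r=[-r,r]^2$. All boxes other than the square in Theorem~\ref{thm:perc} are written in these coordinates. All scales are at least a large constant $r_0$. Besides planar duality, the Russo--Seymour--Welsh (RSW) estimates and Harris's inequality, we use the following results.
\begin{enumerate}
\item[(P1)] Let $\pi_i(r,R)$ be the probability that $i$ arms of alternating colors cross $\Lambda_R\setminus\Lambda_r$, and let $\pi_i^+(r,R)$ be its analog in a half-plane. The exponents of $\pi_4,\pi_6,\pi_2^+,\pi_3^+$ are $\frac54,\frac{35}{12},1,2$~\cite{SW,Nol}. In particular,
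\[
\pi_4\ge c(r/R)^{3/2},\quad \pi_6\le C(r/R)^2,\quad \pi_2^+\le C(r/R)^{3/4},\quad\pi_3^+\le C(r/R)^{7/4}.
\]
\item[(P2)] (Arm separation~\cite{Kes}, \cite[\S4]{Nol}.) For $R\ge2r$, the probability $\pi_4(r,R)$ drops by at most a constant factor if the arms must land in the middle thirds of four prescribed sides of each boundary, in alternating order, and be well separated there. Well separated arms can be prolonged through disjoint corridors of bounded aspect ratio at a further constant cost.
\item[(P3)] (Garban, Pete and Schramm~\cite[Theorem 1.1]{GPS}.) Uniformly in $D\ge1$,
\[
\sum_{1\le|S|\le D}\widehat f_n(S)^2\le D\,n^{-1/2+o(1)}.
\]
\end{enumerate}
Sites in the middle of the square are pivotal with probability $n^{-5/4+o(1)}$. With (P3), this gives $\sigma(f_n)=n^{-1/4+o(1)}$. By RSW, $\Var(f_n)\ge c$.

\subsection{Switches at every scale}
A \emph{cross} of scale $r$ is a translate of the pair
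\[
H=[-3r,3r]\times[-r,r],\qquad V=[-r,r]\times[-3r,3r].
\]
Its \emph{core} is $H\cap V$, and the rest of $H\cup V$ consists of four \emph{lobes}. Let $\mc O$ be the event that $H$ has an open left-to-right crossing, and $\mc C$ the event that $V$ has a closed top-to-bottom crossing. These events are disjoint. A function or event is \emph{aligned} with the cross if it is increasing in the sites of the lobes of $H$ and decreasing in those of the lobes of $V$.

\begin{definition}
A \emph{$j$-device} is a pair of functions $0\le u_1\le1_{\mc O}$ and $0\le u_0\le1_{\mc C}$ of the configuration on a cross, with the following property. For each configuration $\xi$ of the lobes, $u_0(\xi,\cdot)$ and $u_1(\xi,\cdot)$ are the densities of a $j$-switch with respect to the uniform measure on the core. Write $m(\xi)$ for the mass of this switch. The \emph{mass} of the device is $\E[m]$, and $\kappa_j(r)$ is the largest mass of a $j$-device of scale $r$.
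\end{definition}

A device of largest mass maximizes $m(\xi)$ for every $\xi$. Opening a site in a lobe of $H$, or closing one in a lobe of $V$, only relaxes the constraints on the switch. So the optimal $m$ is aligned. By scaling, every mass $t\le\kappa_j(r)$ is attained with $m$ aligned, and we always start from such devices. If $\mc E$ is an aligned event that does not depend on the core, then Harris's inequality on the lobes, with the order reversed in those of $V$, gives
\begin{equation}\label{eq:harris}
\E[1_{\mc E}u_b]=\E[1_{\mc E}m]\ge t\,\P(\mc E).
\end{equation}

A \emph{bar} is an open top-to-bottom crossing of a lobe of $H$, or a closed left-to-right crossing of a lobe of $V$. A path realizing $\mc O$ meets every open bar, and a path realizing $\mc C$ meets every closed bar. A cross is \emph{wired} to four sets, called left, top, right and bottom, if each lobe has a bar joined to the corresponding set by a path of the bar's color. Here open paths must avoid $V$ and closed paths must avoid $H$. This event is aligned and does not depend on the core.

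Suppose that the cross lies in the core of a larger cross $(H',V')$, with events $\mc O'$ and $\mc C'$. It is \emph{wired to the larger cross} if it is wired to the four far ends, with open paths inside $H'$ and closed paths inside $V'$. This event is aligned with both crosses. On it, $\mc O$ implies $\mc O'$ and $\mc C$ implies $\mc C'$.

Let the larger cross have center $0$ and scale $R\ge1000r$, and let the smaller have center $x\in\Lambda_{R/2}$. Apply (P2) in $x+(\Lambda_{R/4}\setminus\Lambda_{10r})$, and prolong the arms inward to bars and outward to the four ends. By (P1),
\begin{equation}\label{eq:wire}
\P(\text{wired to the larger cross})\ge c(r/R)^{3/2}.
\end{equation}

\begin{lemma}\label{lem:percgadget}
We have $\kappa_{j+1}(1000r)\ge c\,\kappa_j(r)^8$.
\end{lemma}
\begin{proof}
We draw the network for $\mathrm T$ together with its dual. Use units of $100r$, so that the large core is $[-10,10]^2$. Center eight crosses of scale $r$ at $(\pm1,\pm1)$ and $(\pm1,\pm3)$. They form four rows of two. The \emph{open skeleton} consists of
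\[
[-2,2]\times\{\pm1,\pm3\},\qquad\{\pm2\}\times[-3,3],
\]
and the horizontal segments from $(\pm2,0)$ to the ends of $H'$. The \emph{closed skeleton} consists of
\[
\{\pm1\}\times[-4,4],\qquad[-1,1]\times\{0,\pm2,\pm4\},
\]
and the vertical segments from $(0,\pm4)$ to the ends of $V'$. Thicken both by $\Lambda_r$ and remove the eight cores. The two resulting regions are disjoint.

Let $\mc E$ be the following event. Each component of either region contains a connected set of that region's color, which includes a bar of every small lobe in the component and reaches an end of the large cross if the component does. By RSW and Harris's inequality, $\P(\mc E)\ge c$. The event $\mc E$ is aligned with the small crosses and does not depend on their cores. On $\mc E$, if both crosses of some row satisfy $\mc O$ then $\mc O'$ holds. If every row has a cross satisfying $\mc C$, then $\mc C'$ holds.

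Put a device $u^i$ of mass $\kappa_j(r)$ on each small cross, and match the rows with the four terms of $\mathrm T$. By Lemmas~\ref{lem:compose} and~\ref{lem:gadget}, the functions
\[
u'_b=1_{\mc E}\sum_{y\in\{0,1\}^8}\alpha_b(y)\prod_{i=1}^8u^i_{y_i}
\]
give a $(j+1)$-switch for each configuration outside the small cores. Summing over the rest of the large core shows that $u'$ is a $(j+1)$-device. As in \eqref{eq:harris}, its mass is $\E[1_{\mc E}\prod_im^i]\ge\P(\mc E)\kappa_j(r)^8$.
\end{proof}

\begin{lemma}\label{lem:boost}
There are an integer $M$ and a constant $t_*>0$ such that $\kappa_j(Mr)\ge2\min(\kappa_j(r),t_*)$ for all $j$ and $r$.
\end{lemma}
\begin{proof}
Take $K=\lfloor M/7\rfloor^2$ disjoint crosses of scale $r$ centered in $\Lambda_{Mr/2}$. Let $\mc E_i$ be the event that the $i$th is wired to the cross of scale $Mr$. By \eqref{eq:wire}, we can fix $M$ so that $\sum_i\P(\mc E_i)\ge4$. Let $t_*=K^{-2}$ and $t=\min(\kappa_j(r),t_*)$. Put a device $u^i$ of mass $t$ on each small cross, and define
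\[
u'_b=\sum_i1_{\mc E_i}u_b^i\prod_{l\ne i}(1-u_0^l-u_1^l).
\]
Since $u_0^l+u_1^l\le1$, this is at most the probability that exactly one of $K$ independent events occurs. Hence $0\le u'_1\le1_{\mc O'}$ and $0\le u'_0\le1_{\mc C'}$. Given the configuration outside the $i$th core, the $i$th term is a multiple of a $j$-switch. So $u'$ is a $j$-device. By \eqref{eq:harris} and independence of the crosses, its mass is at least
\[
\sum_i\E[1_{\mc E_i}u^i_b]-\sum_{i\ne l}\E[u_b^i(u_0^l+u_1^l)]\ge4t-2K^2t^2\ge2t.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:scales}
There are constants $t_0>0$ and $M_1$ such that $\kappa_j(r_0M_1^j)\ge t_0$ for all $j$.
\end{corollary}
\begin{proof}
The variables $\P(\mc O\mid\xi)$ and $\P(\mc C\mid\xi)$ depend on different lobes. So RSW gives
\[
\kappa_0(r)=\E\bigl[\min(\P(\mc O\mid\xi),\P(\mc C\mid\xi))\bigr]\ge\P(\mc O)\P(\mc C)\ge c.
\]
Let $t_0$ be the smaller of this constant and $t_*$. If $\kappa_j(r)\ge t_0$, then Lemma~\ref{lem:percgadget} gives a $(j+1)$-device of mass $ct_0^8$. A fixed number of applications of Lemma~\ref{lem:boost} restores the mass to $t_0$.
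\end{proof}

\subsection{From a device to a single bit}
To apply Lemma~\ref{lem:hidden}, we need a core that affects the outside world only through the choice between $\mc O$ and $\mc C$.

Fix $j$, and let $r=r_0M_1^j$ and $R=M_2r$ for a large constant $M_2$. A \emph{tile} is a cross of scale $R$ together with a concentric cross of scale $r$ carrying a $j$-device $u$ of mass $t_0$. Take its center to be $0$. Let $\mc E$ be the event that the small cross is wired to the large one. Let $\mc Z$ be the event that at most two open clusters of the annulus $\Lambda_R\setminus\Lambda_{3r}$ cross that annulus. Put
\[
a_b=u_b1_{\mc E}1_{\mc Z}.
\]
The function $a_b$ is aligned with the large cross. The event $\mc Z$ is independent of the small cross, and its failure produces six alternating arms. By \eqref{eq:harris}, \eqref{eq:wire} and (P1), we can fix $M_2$ so that
\begin{equation}\label{eq:active}
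\E[a_b]\ge t_0\bigl(cM_2^{-3/2}-CM_2^{-2}\bigr)=:t_1>0.
\end{equation}

The \emph{pattern} of a tile records which pairs of boundary sites of $\Lambda_R$ are joined by open paths in $\Lambda_R$.

\begin{lemma}\label{lem:bit}
Fix a configuration outside the small core for which $\mc E\cap\mc Z$ holds and $m(\xi)>0$. Then all small cores satisfying $\mc O$ give one pattern, and all small cores satisfying $\mc C$ give another. Every connection in the second pattern is present in the first.
\end{lemma}
\begin{proof}
An open path between boundary sites either stays in the annulus or has both endpoints in crossing clusters. On $\mc Z$ there are therefore at most two possible patterns, according to whether two crossing clusters are joined through $\Lambda_{3r}$. The event $\mc O'$ is an increasing function of the pattern. On $\mc E$, it holds for cores satisfying $\mc O$ and fails for cores satisfying $\mc C$. Both kinds exist because $m(\xi)>0$. So cores of the first kind join the two clusters, and cores of the second kind do not.
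\end{proof}

We also need to connect a tile to arbitrary arms arriving from outside. Let $B$ be the ball of radius $80R$ around the tile's center in the graph metric. It is a hexagon, and we call the spheres of this metric \emph{rings}.

\begin{lemma}\label{lem:fan}
Let $v_1,\dots,v_4$ be distinct sites, in clockwise order, on the ring of radius $80R+1$. With probability at least $R^{-C}$, the large cross is wired by paths in $B$ to the neighbors of $v_1$ (left), $v_2$ (top), $v_3$ (right) and $v_4$ (bottom).
\end{lemma}
\begin{proof}
Describe a point by its depth $t$ below the outer ring and its normalized clockwise position $\vartheta\in\mathbb R/\Z$ on its own ring. Lift the positions of the $v_i$ to $\vartheta_1<\dots<\vartheta_4<\vartheta_1+1$ with $\vartheta_1\in[0,1)$. Lift the directions of the four lobes in the same way. Let the curve $\gamma_i$ interpolate linearly between these two positions as $t$ runs from $0$ to $40R$, and then run radially into its lobe.

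The directions of the lobes differ by at least $\frac16$, and the curves have bounded slope. Hence the point of $\gamma_i$ at depth $t$ is at distance at least $ct$ from the other curves. Fix a large constant $\tau$, small compared with $r_0$. Beyond depth $\tau$ the curves have disjoint corridors of width a small constant times the depth. Each corridor is a chain of $O(\log R)$ boxes of bounded aspect ratio. By RSW and Harris's inequality, with probability at least $R^{-C}$ each corridor contains a path of the required color from a small circuit of that color around $\gamma_i(\tau)$ to a bar of its lobe.

It remains to join each $v_i$ to $\gamma_i(\tau)$ by disjoint lattice paths of bounded length that avoid the other corridors. Coloring these paths costs only a constant factor. Any four distinct sites on a large ring have distinct neighbors on the next ring inward, in the same cyclic order. Indeed, on each side of the hexagon choose an unoccupied site that is not a corner, and let the occupied sites step inward toward it. Between two such steps, one of the four sites may slide along its ring, provided that it meets none of the others. The positions of the $\gamma_i(\tau)$ are in the same order as those of the $v_i$, are within $O(\tau)$ sites of them, and are at least $c\tau$ sites apart. First slide the sites that must move clockwise, starting with the leading one, and then do the same counterclockwise. This uses four rings and brings each site within $O(1)$ of its target position, with a constant independent of $\tau$. Finally, continue radially to depth $\tau$.
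\end{proof}

\subsection{Hiding the bits}
We now show that resampling the bits of the tiles decorrelates the crossing event. The argument is a differential inequality in the noise parameter, an approach used for ordinary noise by Tassion and Vanneuville~\cite{TV}.

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
Write $f=f_n$. Since $R=M_2r_0M_1^j$, it suffices to prove $\delta_j(f)\le R^Cn^{-1/4+o(1)}$. We may assume that $R\le\sqrt n$.

Center a tile at each point of $100R\Z^2$ whose graph ball of radius $82R$ lies inside the square. Let $B_i$ be the ball of radius $80R$ around the $i$th center. It contains the $i$th tile and meets no other. Every site is within graph distance $67R$ of $100R\Z^2$, so the $B_i$ cover the square except for a boundary strip of width $O(R)$.

\smallskip\noindent\emph{Step 1: the observation.}
Given the configuration $X$, declare each tile independently to be \emph{active with bit $b$} with probability $a_b(X)$, and inactive otherwise. For $s\in[0,1]$, \emph{hide} each active tile independently with probability $s$. Let $W_s$ record the active tiles, the hidden tiles, and $X$ outside the small cores of the hidden tiles. Put
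\[
h_s=\E[f\mid W_s],\qquad \Psi(s)=\Var(h_s).
\]
Given $W_1$, the bits of the active tiles are independent and uniform. Given also the bits, the small cores are drawn independently from normalized $j$-switches. By Lemma~\ref{lem:bit}, given $W_1$ the value of $f$ is an increasing function $F$ of the bits. Thus Lemma~\ref{lem:hidden} gives
\begin{equation}\label{eq:reduce}
\delta_j(f)\le C\sqrt{\Psi(1)}.
\end{equation}

Let $\mc P_i$ be the event that tile $i$ is active and its bit is pivotal for $F$. Expanding $F$ in the bits, we have $\E[h_s^2]=\E\sum_S(1-s)^{|S|}\widehat F(S)^2$. The discrete derivative of $F$ in direction $i$ is $\frac121_{\mc P_i}$, so
\begin{equation}\label{eq:deriv}
-\Psi'(s)=\frac14\sum_i\E\bigl[\P(\mc P_i\mid W_s)^2\bigr].
\end{equation}

\smallskip\noindent\emph{Step 2: the Efron--Stein decomposition.}
Partition the sites into \emph{parts}: each tile is one part, and each remaining site is one part. The pairs consisting of $X$ and $W_s$ restricted to a part are independent across parts. Let $f=\sum_Uf_U$ and $h_s=\sum_Uh_U$ be the Efron--Stein decompositions, indexed by sets $U$ of parts. They commute with conditional expectation~\cite[Proposition 2.11]{Mos}, so $h_U=\E[f_U\mid W_s]$ and $\|h_U\|_2\le\|f_U\|_2$.

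For a part $P$, put $I_P=\sum_{U\ni P}\|h_U\|_2^2$. This is the expected conditional variance of $h_s$ given the observations on all other parts. A part has $O(R^2)$ sites. So (P3) gives, for every $D\ge1$,
\begin{equation}\label{eq:split}
\Psi(s)\le\sum_{1\le|U|\le D}\|f_U\|_2^2+\frac1D\sum_PI_P\le DR^2n^{-1/2+o(1)}+\frac1D\sum_PI_P.
\end{equation}

\smallskip\noindent\emph{Step 3: parts in the bulk.}
Let $P\subseteq B_i$. Let $f^+$ and $f^-$ be the values of $f$ when $B_i$ is made entirely open and entirely closed, respectively. Let $W^{\rm out}$ be the part of $W_s$ outside $B_i$. Then
\[
\E[f^-\mid W^{\rm out}]\le h_s\le\E[f^+\mid W^{\rm out}].
\]
Hence $I_P\le\E[q_i^2]$, where $q_i=\P(f^+\ne f^-\mid W^{\rm out})$.

Fix all the randomness outside $B_i$, and suppose that $f^+\ne f^-$. Then four disjoint arms run from the left, top, right and bottom sides of the square to the ring surrounding $B_i$. They are open, closed, open and closed, respectively. Stop them at their first visits $v_1,\dots,v_4$ to that ring. By planarity these sites are in clockwise order.

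If the wiring event of Lemma~\ref{lem:fan} holds and the tile is active, then bit $1$ forces an open left-to-right crossing of the square, and bit $0$ forces a closed top-to-bottom crossing. So $\mc P_i$ holds. The wiring event does not depend on the large core. Both this event and $a_0+a_1$ are aligned with the large cross. By Harris's inequality and \eqref{eq:active}, the conditional probability of $\mc P_i$ is therefore at least $2t_1R^{-C}$. Thus $q_i\le R^C\,\P(\mc P_i\mid W^{\rm out})$.

Each $B_i$ contains $O(R^2)$ parts. Jensen's inequality and \eqref{eq:deriv} now give
\begin{equation}\label{eq:bulk}
\sum_i\sum_{P\subseteq B_i}I_P\le-R^C\Psi'(s).
\end{equation}

\smallskip\noindent\emph{Step 4: parts near the boundary.}
Every remaining part is a single site $v$ within distance $w=CR$ of the boundary. It satisfies $I_{\{v\}}\le\sum_{U\ni\{v\}}\|f_U\|_2^2\le\P(v\text{ is pivotal})$. Let $\rho$ be the larger of $w$ and the distance from $v$ to the nearest corner. A pivotal $v$ has three alternating half-plane arms from scale $w$ to scale $\rho$. In a disjoint region around the corner it has two such arms from scale $\rho$ to scale $n$. Here scales are taken up to constant factors, and a condition is omitted when its two scales are comparable. By (P1), the sum of $I_{\{v\}}$ over these sites is at most
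\begin{equation}\label{eq:strip}
C\sum_v(w/\rho)^{7/4}(\rho/n)^{3/4}\le Cw^3n^{-3/4}\log n.
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
Insert \eqref{eq:bulk} and \eqref{eq:strip} in \eqref{eq:split}, and take $D=R^C\log n$ with the constant from \eqref{eq:bulk}. We obtain
\[
\Psi(s)\le\Delta-\frac{\Psi'(s)}{\log n},\qquad\Delta=R^{C'}n^{-1/2+o(1)},
\]
where $C'$ is an absolute constant and $\Delta$ does not depend on $s$. So $n^s(\Psi(s)-\Delta)$ is non-increasing, and $\Psi(1)\le\Delta+1/n$. The theorem follows from \eqref{eq:reduce}.
\end{proof}

\section{Lower bounds for shallow networks}\label{sec:app}
Let $\delta=\delta_j(f)$. Write $\mu_b=(1-\delta)\nu_b+\delta\rho_b$, with $\nu_b$ as in Definition~\ref{def:defect} and $\rho_b$ a probability measure. If $A$ has advantage $a$ and $p_b=\nu_b(A=1)$, then for every $\varphi\in\mc F_j$ and every $z$,
\begin{equation}\label{eq:transfer}
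\P_\Pi\bigl(A(\Pi(z))=1\bigr)=p_{\varphi(z)},\qquad|p_1-p_0|\ge a-\delta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tc}]
In both settings $\sigma(f)\ge N^{-O(1)}$. For (1), let $\lambda$ be a linear function of mean $0$ and variance $1$ with $\Corr(f,\lambda)=\sigma(f)$. Then
\[
\sigma(f)\sqrt{\Var(f)}=\int_{\mathbb R}\Cov(f,1_{\{\lambda\ge t\}})\,dt.
\]
By Hoeffding's inequality, the range $|t|>C\sqrt{\log N}$ contributes at most half of this for large $C$. So some threshold has covariance $\Omega(\sigma(f)/\sqrt{\log N})$ with $f$. Its advantage is this covariance divided by $\Var(f)$.

For (2), put $a=N^\gamma\sigma(f)$. By Theorems~\ref{thm:tree} and~\ref{thm:perc}, there is $c'>0$ such that $\delta_j(f)\le a/2$ for $j=\lfloor c'\log N\rfloor$ and large $N$. A function $\varphi$ on $m$ bits from an $\NC$ family belongs to $\mc F_j$ for some $N=m^{O(1)}$ in our sequence. Take $O(m/a^2)$ independent projections for $\varphi$, and feed each to a copy of $A$. Use one threshold gate to compare the fraction of accepting copies with $(p_0+p_1)/2$. By \eqref{eq:transfer} and Hoeffding's inequality, the error probability at each $z$ is less than $2^{-m}$. Hence some choice of projections is correct for all $z$. The resulting circuit has polynomial size and constant depth, so $\varphi\in\TC$.

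Without the correlation assumption, use the first bound of Theorem~\ref{thm:tree} and $d\ge\log_kN$. The same argument then applies with $a=N^{-c}$ for small $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uncond}]
Choose $j=\Theta(\log N)$ with $\delta=\delta_j(f)\le N^{-\Omega(1)}$. For some $m=N^{\Omega(1)}$, the class $\mc F_j$ contains majority on $m$ bits and the inner product modulo $2$ of two $m$-bit vectors.

For (1), \eqref{eq:transfer} gives a randomized circuit for majority with a constant gap. Approximate counting in constant depth~\cite{AB} makes it deterministic, with $O(1)$ more layers and polynomial overhead. By the Razborov--Smolensky bound~\cite{Raz,Smo}, its size is $\exp(m^{\Omega(1/D)})$.

For (2), we use the discrepancy of inner product, as in~\cite{HMPST}. A threshold gate composed with a projection is a threshold gate. After sorting rows and columns, its accepting set in $\{0,1\}^m\times\{0,1\}^m$ is a staircase. Up to measure $O(2^{-m/4})$, this is a disjoint union of $O(2^{m/4})$ rectangles. Inner product has discrepancy at most $2^{-m/2}$ on each rectangle, so its covariance with the gate is $O(2^{-m/4})$. Averaging over $\Pi$ gives $|\E_{\nu_1}T_i-\E_{\nu_0}T_i|=O(2^{-m/4})$ for every $i$.

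Since $\delta\rho_b\le C\mu$, the Cauchy--Schwarz inequality gives $\delta|\E_{\rho_b}G|\le C\sqrt\delta\,\|G\|_2$. Therefore
\[
|\Cov(f,G)|\le C2^{-m/4}\sum_i|a_i|+C\sqrt\delta\,\|G\|_2.
\]
If $\|G\|_2\le2$, the claim follows from $\E[(f-G)^2]\ge\Var(f)-2\Cov(f,G)$. Otherwise $\E[(f-G)^2]\ge1$.
\end{proof}

\end{document}
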